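\documentclass{amsart}

\usepackage[left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\sS}{\mathscr{S}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Singly generated planar algebras of dimension 14]{Singly generated planar algebras with 14 dimensional 3-boxes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bisch, Jones and Liu proved that a subfactor planar algebra generated by a 2-box is BMW when its 3-box space has dimension 14. It is then the depth 3 example from quantum $SO(3)$, or it comes from quantum $Sp(4)$. We give a short, self-contained proof. Modulo the basic construction, the 3-boxes are generated by two projections. The angle between them gives the quantum parameter, and the Yang-Baxter equation follows from the Temperley-Lieb relation they satisfy.
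\end{abstract}

\maketitle

\section{Introduction}

Subfactors are traditionally sorted by their index. Jones's description of the standard invariant as a planar algebra \cite{JonPA} allows them to be sorted by generators and relations as well. Bisch and Jones began this programme with the planar algebras generated by one 2-box. They settled the cases in which the 3-box space has dimension at most 12 \cite{BJ1} or exactly 13 \cite{BJ2}. In dimension 14, Bisch, Jones and Liu \cite{BJL} found only Birman-Murakami-Wenzl (BMW) planar algebras \cite{BW,Mur}. Liu's later classification of Yang-Baxter relation planar algebras \cite{LiuYB} deals with dimension 15 and quotes this result.

We give a new proof of the theorem of \cite{BJL}, including the list of parameters. The notation is explained in Section \ref{bmw}.

\begin{theorem}[Bisch, Jones, Liu]\label{main}
Let $\sS$ be a subfactor planar algebra which is generated by a 2-box and has $\dim(\sS_{3,\pm})=14$. Then $\sS$ is the BMW planar algebra $\pi(\sC(r,q))$ with $r=q^{-5}$, and one of the following holds.
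\begin{enumerate}
\item $q=e^{2\pi i/7}$, so that $r=q^2$, and $\sS$ is the depth 3 planar algebra from quantum $SO(3)$.
\item $q\geq1$, or $q=e^{\pi i/l}$ with $l\geq12$ even, and $\sS$ arises from quantum $Sp(4)$.
\end{enumerate}
\end{theorem}

In \cite{BJL} the principal graph and the coproducts are found using Liu's theorems on biprojections and virtual normalizers \cite{LiuEx}. The planar algebra is shown to be determined by the structure of its 2-boxes, and is then matched with BMW by solving Wenzl's trace formula for $q$ and $r$. The admissible values of $q$ rest on Wenzl's classification \cite{Wen90} and Rowell's correction to it \cite{Row}.

We use none of these results. The quotient of $\sS_{3,+}$ by the basic construction is $M_2(\C)\oplus\C$, and it is generated by two rank one projections $p_1,p_2$. Comparing their traces shows that the 2-boxes are self-contragredient and have the same traces in both shadings. Lifting the relation $p_1p_2p_1=\lambda p_1$ and closing one string expresses every parameter in terms of $\lambda=(q+q^{-1})^{-2}$. The braid is then given by one formula, which covers both cases of the theorem, including $q=1$. This takes Lemma \ref{proj} to Theorem \ref{braid}. The rest of the paper finds the possible values of $q$.

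Several ingredients are borrowed. The reduction of faces in Lemma \ref{noncomm} is Landau's exchange relation argument \cite{Lan}, used for the same purpose in \cite{BJL}. The rotational eigenvalue of the generator, the vanishing triangle \eqref{tri}, and the comparison of a graph norm with $9/4$ also appear in \cite{BJL}. The relations that we arrive at, the rotation invariant vertex $K$, and the formula for the crossing are those of Kuperberg's $B_2$ spider \cite{Kup96,Kup97}. In the quotient, the braid is Jones's Temperley-Lieb braid \cite{Jon85}. The projections in Lemma \ref{clasp} are Kuperberg's clasps, built by a recursion of the kind found by Wenzl \cite{Wen87} and, for $B_2$, by Kim \cite{Kim}. We prove what we need of all these.

\section{Background}

For subfactor planar algebras and principal graphs, see \cite{JonPA,GHJ}. Throughout, $\sS$ satisfies the hypotheses of Theorem \ref{main}.

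\subsection{Notation}
We write $\delta$ for the value of a circle, $\tr_n$ for the unnormalized Markov trace on $n$-boxes, and $\tr=\tr_2$. Among 2-boxes, $1$ is the identity, $e$ is the Jones projection, $\F$ is the 1-click rotation and $x*y$ is the coproduct, which $\F$ exchanges with the product. For a 2-box $x$, we write $x_i$ for $x$ placed on strings $i$ and $i+1$. A letter may stand for a pair $x_\pm\in\sS_{2,\pm}$, and then the member that fits the shading is meant. Let $\sI$ be the ideal of $\sS_{3,+}$ generated by $e_2$. It contains $e_1$.

We use three standard facts about irreducible subfactor planar algebras.
\begin{enumerate}
\item[(a)] The ideal $\sI$ is spanned by the elements $x_1e_2y_1$, for $x,y\in\sS_{2,+}$. It is isomorphic to $\operatorname{End}_\C(\sS_{2,+})$, with $x_1$ acting as left multiplication by $x$. Its minimal projections have trace $\delta$. The mirror image of this statement holds for $\sS_{2,-}$.
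\item[(b)] $\tr_{n+1}(xy_n)=\delta^{-1}\tr(y)\tr_n(x)$ for an $n$-box $x$ and a 2-box $y$.
\item[(c)] The principal graph has norm at most $\delta$. If it is finite, the traces of the minimal projections form its Perron-Frobenius eigenvector, with eigenvalue $\delta$.
\end{enumerate}

\subsection{Skein Theory}

\begin{lemma}\label{three}
The planar algebra $\sS$ is irreducible, $\sS_{2,\pm}\cong\C^3$, and $\delta>1$.
\end{lemma}

\begin{proof}
Suppose $p\neq0,1$ is a projection in $\sS_{1,+}$. Label each string of the five Temperley-Lieb 3-boxes by $p$ or $1-p$. The resulting elements are non-zero and show 20 different patterns of labels on the boundary. Elements with different patterns are orthogonal, and $20>14$. So $\sS$ is irreducible, and $\dim(\sS_{2,+})^2\leq14$ by (a). If $\dim(\sS_{2,+})\leq2$, then $\sS$ is Temperley-Lieb and $\dim(\sS_{3,+})\leq5$. Hence $\sS_{2,\pm}$ are 3 dimensional C$^*$-algebras, and $\delta^2-1=\tr(1-e)>0$.
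\end{proof}

\begin{lemma}\label{noncomm}
There are $x\in\sS_{2,+}$ and $y\in\sS_{2,-}$ such that $x_1y_2-y_2x_1\notin\sI$.
\end{lemma}

\begin{proof}
Fix a 2-box $R$ outside Temperley-Lieb and draw it as a 4-valent vertex. Let $V_n\subset\sS_{3,+}$ be spanned by the diagrams with at most $n$ vertices. Modulo $V_{n-1}$, rotating a label only multiplies a diagram with $n$ vertices by a non-zero scalar. So we may treat diagrams as plane graphs, discarding closed circles. Exactly 14 of these graphs have no cycle: five with no vertex, six with one vertex, and the three trees
$$T=R_1\F(R)_2,\qquad T'=\F(R)_2R_1,\qquad T''=R_1e_2R_1,$$
which are rotations of one another. By (a), $\sI\subset\C T''+V_1$. If the lemma fails, then
\begin{equation}\label{exchange}
T\in\C T'+\C T''+V_1.
\end{equation}

Take a diagram with $n$ vertices that has a cycle. An innermost cycle bounds a face, say with $j$ sides. If $j\leq2$, the vertices of this face form a 1-box or a 2-box, so the diagram lies in $V_{n-1}$. If $j\geq3$, apply \eqref{exchange} to a neighbourhood of one side. Modulo $V_{n-1}$, this gives a combination of two diagrams in which the face has $j-1$ sides. By induction on $j$, the diagram again lies in $V_{n-1}$. By induction on $n$, the 14 graphs without cycles span $\sS_{3,+}$. They are linearly dependent by \eqref{exchange}, a contradiction.
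\end{proof}

\subsection{BMW}\label{bmw}
Let $(q-q^{-1})(d-1)=r-r^{-1}$. The BMW planar algebra $\sC(r,q)$ with circle value $d$ is spanned by unoriented tangle diagrams, modulo Reidemeister moves II and III and the relations
\begin{equation}\label{kauffman}
U^{\pm1}E=r^{\mp1}E,\qquad U-U^{-1}=(q-q^{-1})(1-E).
\end{equation}
Here $U$ is the crossing, $U^{-1}$ is its 1-click rotation and $E$ is the cup-cap. These relations reduce every closed diagram to a scalar \cite{Kau}. We give the diagrams their checkerboard shadings, and write $\pi(\sC(r,q))$ for the quotient by the null space of the trace form. For $r=q^{-5}$ we take $d=-(q^4+q^2+q^{-2}+q^{-4})$, also when $q=1$. The parameters in cases (1) and (2) of Theorem \ref{main} are those of the subfactors constructed from quantum $SO(3)$ and $Sp(4)$ \cite{Wen90,Saw}. This is the meaning of those names in the theorem. The constructions themselves will not be needed.

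Since $d$ can be negative, BMW is compared with a subfactor planar algebra after changing the sign of the cup-cap, as in \cite{BJL,LiuYB}. Let $\ep=\pm1$. Draw a shaded tangle with its boxes upright, and orient its strings by the shading. Let $\nu$ be the number of local maxima and minima at which a string is heading to the right. Straightening a zigzag changes $\nu$ by $0$ or $2$, and a full turn of an $n$-box changes it by $2n$. So multiplying the action of each tangle by $\ep^\nu$ defines a planar algebra $\sS^\ep$. It has the same products and inclusions as $\sS$, while the circle, the cup-cap and $\F$ are multiplied by $\ep$. To say that $\sS$ is $\pi(\sC(r,q))$ means that $\sS^\ep\cong\pi(\sC(r,q))$, where $\ep$ is the sign of $d$. The symbols $\tr_n$ always denote the positive traces of $\sS$.

\section{Classification}

We first describe $\sS_{3,+}/\sI$ and deduce how 2-boxes rotate. Then we lift one relation from the quotient and construct the braid. Finally we use positivity to determine $q$.

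\begin{lemma}\label{proj}
We have $\sS_{3,+}/\sI\cong M_2(\C)\oplus\C$. The minimal projections of $\sS_{2,\pm}$ can be named $e,P_\pm,P'_\pm$ so that the following hold.
\begin{enumerate}
\item The images $p_1,p_2$ of $P_1,P_2$ in the quotient are non-commuting rank one projections in $M_2(\C)$.
\item $P_+$ and $P_-$ have the same trace $a$, and $a>1$.
\item $\F^2$ is the identity on 2-boxes.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotient is a C$^*$-algebra of dimension $14-9=5$. It is not abelian by Lemma \ref{noncomm}, so it is $M_2(\C)\oplus\C$. Let $\chi$ be its character. In each of $\sS_{2,\pm}$, the two minimal projections other than $e$ have images adding up to $1$. So $\chi$ vanishes on exactly one of them, which we call $P_\pm$. Then $p_1,p_2\in M_2(\C)$. They do not commute by Lemma \ref{noncomm}, so both have rank one.

Let $\tau,\tau'>0$ be the traces of minimal projections in the summands $M_2(\C)$ and $\C$ of $\sS_{3,+}$. By (a), each of $P_\pm,P'_\pm$ has rank one in $\sI$. Taking traces in $\sS_{3,+}$ gives
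$$\delta\tr(P_\pm)=\delta+\tau,\qquad \delta\tr(P'_\pm)=\delta+\tau+\tau'.$$
This proves (2). The contragredient $\F^2$ fixes $e$ and permutes $P,P'$, preserving traces. These traces differ, which proves (3).
\end{proof}

Rotation by $180^\circ$ maps $\sS_{3,+}$ onto $\sS_{3,-}$. It reverses products, exchanges the subscripts 1 and 2, and fixes all 2-box labels. So the same description holds for $\sS_{3,-}$, and the arguments below apply to both shadings.

The element $R=P-a(1-e)/(\delta^2-1)$ spans the orthogonal complement of Temperley-Lieb in $\sS_{2,\pm}$, and $R_+$, $R_-$ have the same norm. The map $\F$ is an isometry preserving Temperley-Lieb, and $\F(R)^*=\F^{-1}(R)=\F(R)$. Hence $\F(R_\pm)=\ep R_\mp$ for a sign $\ep$.

\emph{From now on, all diagrams are read in $\sS^\ep$.} Thus a circle has value $d=\ep\delta$, the cup-cap is $E=de$, and $\F$ fixes $R$ and exchanges $1$ with $E$. Put
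$$c=\frac{a}{d(d-1)}>0,\qquad k=cd,\qquad K=P+cE=P+ke.$$
Since $K=R+a(1+E)/(d^2-1)$, we have
$$\F(K)=K,\qquad \F(P)=K-c,\qquad K^2=K+c(k-1)E.$$
We also record that, for a 2-box $x$ and $|i-j|=1$, isotopy gives
\begin{equation}\label{slide}
x_iE_j=\F(x)_jE_iE_j,\qquad E_jx_i=E_jE_i\F(x)_j.
\end{equation}

\begin{lemma}\label{angle}
We have $k=3-c^{-1}$, and
\begin{equation}\label{tri}
P_1K_2P_1=cP_1,\qquad P_2K_1P_2=cP_2.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{proj}, $p_1p_2p_1=\lambda p_1$ for some $\lambda\neq0$. So $P_1(K_2-\lambda)P_1$ lies in $P_1\sI P_1$, which is spanned by $P_1E_2P_1$ by (a). Hence $P_1y_2P_1=0$ for a 2-box of the form $y=K-\lambda-\mu E$. Close the left string. The two copies of $P$ are now joined by two strings, and turning each through a right angle gives
$$0=\;
\begin{tikzpicture}[baseline=-.1cm,
 bx/.style={draw,fill=white,minimum width=.8cm,minimum height=.45cm,inner sep=1pt}]
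\draw (.5,-1.35)--(.5,1.35);
\draw (1,-1.35)--(1,1.35);
\draw (0,-1.05)--(0,1.05) arc (0:180:.25) -- (-.5,-1.05) arc (180:360:.25);
\node[bx] at (.25,.7) {$P$};
\node[bx] at (.75,0) {$y$};
\node[bx] at (.25,-.7) {$P$};
\end{tikzpicture}
\;=\F(P)^2*y=(K-c)^2*y.$$
Now $(K-c)^2=(1-2c)K+c(k-1)E+c^2$. Applying $\F$, we obtain
$$\bigl((1-2c)K+c(k-1)+c^2E\bigr)\,\bigl(K-\lambda E-\mu\bigr)=0.$$
The coefficients of $e$, $P$ and $P'$ in this equation are
$$c(d-1)(k-\lambda d-\mu)=0,\qquad (1-3c+ck)(1-\mu)=0,\qquad c(k-1)\mu=0.$$
The first gives $\mu=k-\lambda d$. Suppose $\mu\neq0$. Then $k=1$ by the third, so $1-\mu=\lambda d\neq0$, and $c=1/2$ by the second. But then $d=2$ and $a=1$, contrary to Lemma \ref{proj}.

So $\mu=0$, $\lambda=c$ and $1-3c+ck=0$. This proves the first relation in \eqref{tri}, in both shadings. The second is its rotation by $180^\circ$.
\end{proof}

Put $s=c^{-1/2}>0$ and write $s=q+q^{-1}$, where $q\geq1$ or $q=e^{i\theta}$ with $0<\theta<\pi/2$. By Lemma \ref{angle},
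\begin{equation}\label{param}
k=3-s^2,\qquad sk=-(q^3+q^{-3}),\qquad d=s^2(3-s^2)=-(q^4+q^2+q^{-2}+q^{-4}).
\end{equation}

\begin{theorem}\label{braid}
$\sS^\ep\cong\pi(\sC(q^{-5},q))$.
\end{theorem}

\begin{proof}
Define $U=sK-q^{-1}-qE$. By \eqref{param},
$$U=q^5e+qP-q^{-1}P'.$$
Its rotation $\F(U)=sK-q-q^{-1}E$ is the same expression with $q$ replaced by $q^{-1}$. So $\F(U)=U^{-1}$, which gives Reidemeister move II. The relations \eqref{kauffman} with $r=q^{-5}$ can be read off from these formulas.

For move III, we show that $D=U_1U_2U_1-U_2U_1U_2$ is zero. Modulo $\sI$ we have $U_i=sp_i-q^{-1}$, and $p_ip_jp_i=s^{-2}p_i$ for $i\neq j$. So the image of $D$ is
$$s(1-q^{-1}s+q^{-2})(p_1-p_2)=0,$$
and $D\in\sI\cong M_3(\C)$. By \eqref{slide}, $U_2U_1E_2=E_1E_2$, and hence
$$DE_2=U_1E_1E_2-q^5U_2U_1E_2=0.$$
The reflections of this computation give $DE_1=E_1D=E_2D=0$. As $e_1,e_2$ are distinct rank one projections in $M_3(\C)$, it follows that $D$ is a multiple of the rank one projection orthogonal to both. But $\tr(U_+^n)=\tr(U_-^n)$ by Lemma \ref{proj}, so by (b) both terms of $D$ have trace $\delta^{-1}\tr(U^2)\tr(U)$. Therefore $D=0$.

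Sending the crossing to $U$ thus defines a morphism $\sC(q^{-5},q)\to\sS^\ep$. It is onto, because $1,E,U$ span the 2-boxes. It preserves the values of closed diagrams, and the trace form of $\sS^\ep$ is non-degenerate. So its kernel is the null space of the trace form.
\end{proof}

The involution is also determined: $U^*=U$ if $q$ is real, and $U^*=U^{-1}$ if $|q|=1$. It remains to find $q$.

\begin{proposition}\label{plus}
If $\ep=1$, then $\sS$ has depth 3 and $q=e^{2\pi i/7}$.
\end{proposition}

\begin{proof}
By \eqref{param}, $\delta=s^2(3-s^2)\leq9/4$. By Lemma \ref{proj}, the principal graph begins
$$\begin{tikzpicture}[x=1.3cm,y=.9cm]
\draw (0,0)--(1,0)--(2,.5)--(3,.5)--(2,-.5)--(1,0);
\draw (2,-.5)--(3,-.5);
\fill (0,0) circle (1.5pt) node[above] {$\star$};
\fill (1,0) circle (1.5pt) node[above] {$X$};
\fill (2,.5) circle (1.5pt) node[above] {$P$};
\fill (2,-.5) circle (1.5pt) node[below] {$P'$};
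\fill (3,.5) circle (1.5pt) node[above] {$Y$};
\fill (3,-.5) circle (1.5pt) node[below] {$Z$};
\end{tikzpicture}$$
where $Y$ and $Z$ correspond to $M_2(\C)$ and $\C$. Suppose there is a vertex at depth 4. Give it weight $1$, and give $\star,X,P,P',Y,Z$ the weights $2,4,3,4,3,2$. The Rayleigh quotient of this vector is at least $134/59>9/4$, contrary to (c). So this is the whole graph.

The graph has the symmetry $\star\leftrightarrow Z$, $X\leftrightarrow P'$, $P\leftrightarrow Y$. Its Perron-Frobenius eigenvector therefore takes the values $1,\delta,a$ on these three pairs. The eigenvalue equations at $P$ and $X$ are
$$\delta a=\delta+a,\qquad \delta^2=1+a+\delta.$$
The first gives $s^2=\delta(\delta-1)/a=(\delta-1)^2$, so $\delta=s+1$ and $a=1+s^{-1}$. The second becomes $s^3+s^2-2s-1=0$, whose only positive root is $2\cos(2\pi/7)$.
\end{proof}

Now suppose $\ep=-1$ and $q=e^{i\theta}$. Then $s^2>3$ by \eqref{param}, so $\theta<\pi/6$. Let $N\geq2$ be the least integer with $(N+2)\theta\geq\pi/2$. Write
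$$[n]=\frac{\sin n\theta}{\sin\theta},\qquad \{n\}=2\cos n\theta,\qquad\text{so that}\quad [m]\{n\}=[m+n]+[m-n].$$
For $1\leq n<N$, the numbers $[n+1]$ and $\{n+2\}$ are positive, and we define
$$W^{(n)}=1-\beta_nK+\alpha_nE,\qquad \beta_n=\frac{s[n]}{[n+1]},\qquad \alpha_n=\frac{[n]\{n+1\}}{[n+1]\{n+2\}}.$$
Put $f_1=1\in\sS_{1,+}$ and $f_{n+1}=f_nW^{(n)}_nf_n\in\sS_{n+1,+}$.

\begin{lemma}\label{clasp}
For $n\leq N$, the element $f_n$ is a projection, and $P_if_n=E_if_n=0$ for $i<n$. For $n<N$,
\begin{equation}\label{ratio}
\tr_{n+1}(f_{n+1})=\frac{[n+4]\{n+3\}}{[n+1]\{n+2\}}\tr_n(f_n).
\end{equation}
\end{lemma}

\begin{proof}
Each $f_n$ is self-adjoint, and $f_n-1$ is a combination of non-empty words in the $P_i,E_i$ with $i<n$. So $f_n$ is a projection as soon as these elements annihilate it. By \eqref{param}, $f_2=1-K-\{2\}e=P'$. For $n\geq2$, it suffices by induction to show that $P_nf_{n+1}=E_nf_{n+1}=0$.

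Abbreviate the positions $n-1,n$ to $1,2$. Write $W,\alpha,\beta$ for the data with index $n-1$, and $W',\alpha',\beta'$ for those with index $n$. Let $v=f_n$, so that $K_1v=E_1v=0$. Since $f_{n-1}$ commutes with 2-boxes in position 2, we have $P_2f_{n+1}=f_{n-1}P_2W_1W'_2v$. By \eqref{slide} and \eqref{tri},
$$E_1K_2v=0,\qquad P_2K_1E_2=P_2E_1E_2,\qquad P_2K_1K_2=cP_2+cP_2E_1E_2.$$
Expanding, we get
$$P_2W_1W'_2v=(1-\beta'+c\beta\beta')P_2v+\bigl(c\beta\beta'-(\beta-\alpha)\alpha'\bigr)P_2E_1E_2v.$$
Both coefficients vanish, because
$$c\beta\beta'=\frac{[n-1]}{[n+1]}=\beta'-1,\qquad \beta-\alpha=\frac{[n-1]\{n+2\}}{[n]\{n+1\}}.$$
So $w=f_{n+1}$ satisfies $P_2w=0$, as well as $K_1w=0$. Then $cE_1E_2w=E_1K_2w=E_1E_2K_1w=0$, and hence $E_2w=E_2E_1E_2w=0$.

Finally, $\tr(E)=d$, $\tr(K)=kd$ and $\delta=-d$. By (b) and \eqref{param}, the factor in \eqref{ratio} is
$$\delta^{-1}\tr(W^{(n)})=-d+k\beta_n-\alpha_n=\frac{[2n+4]\{3\}-[n]\{n+1\}}{[n+1]\{n+2\}}.$$
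The numerator equals $[2n+7]+1=[n+4]\{n+3\}$.
\end{proof}

\begin{proposition}\label{minus}
If $\ep=-1$, then $q\geq1$, or $q=e^{\pi i/l}$ with $l\geq12$ even.
\end{proposition}

\begin{proof}
Suppose $q=e^{i\theta}$. Since $(N+1)\theta<\pi/2$ and $\theta<\pi/6$, we have $(N+3)\theta<\pi$. So every factor in \eqref{ratio} is positive, except for the last one, $\{N+2\}$, which is at most $0$. But $f_N$ is a projection, so its trace is not negative. Hence $\{N+2\}=0$ and $f_N=0$, and therefore $\theta=\pi/(2N+4)$. Now $f_2=P'\neq0$. If $N\geq3$, then $f_3\neq0$ too, since the character $\chi$ of Lemma \ref{proj} vanishes on $P_i$ and $E_i$ and so has $\chi(f_3)=1$. Thus $N\geq4$, and $l=2N+4\geq12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{braid}, $\sS$ is $\pi(\sC(q^{-5},q))$. If $\ep=1$, Proposition \ref{plus} gives case (1). If $\ep=-1$, Proposition \ref{minus} gives case (2).
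\end{proof}

\end{document}
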